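# A short proof of Pazuki's height bounds for isogenous elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Pazuki's two inequalities for the Weil heights of the $j$-invariants of isogenous elliptic curves. We normalize the isogeny to preserve $dx/y$ and compare the two Weierstrass equations place by place. The proof uses only period lattices, $q$-expansions and the product formula.

## 1. Introduction

Let $E,E'$ be elliptic curves over $\overline{\mathbb Q}\subset\mathbb C$, with invariants $j,j'$, linked by an isogeny of degree $N$. The dual isogeny also has degree $N$, so this hypothesis is symmetric in $E$ and $E'$. Let $h$ be the absolute logarithmic Weil height. Pazuki [P, Theorem 1.1] proved

$$|h(j')-h(j)|\le 9.204+12\log N, \tag{P1}$$

$$h(j')-h(j)\le 10.68+6\log N+6\log(1+h(j')). \tag{P2}$$

**Previous work.** The only proof I know of is Pazuki's. It passes from $h(j)$ to a modified Faltings height and back, using:

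- the Faltings height, defined through semistable reduction and Néron models;
- the Faltings–Raynaud isogeny inequality;
- Silverman's formulas for both heights in terms of the minimal discriminant;
- a lemma of Gaudron and Rémond [GR] on injectivity diameters;
- a lower bound for $|j(\tau)|$, obtained by hypergeometric inversion and a numerical search.

The Drinfeld module analogue [BPR] follows the same plan. Breuer, Gijón Gómez and Pazuki [BGP, Lemma 2.3] later sharpened one of the analytic estimates by computer. Inserting their estimate in Pazuki's proof lowers the two constants to $6.67$ and $8.14$.

**What is new.** We give a direct proof that uses none of the five ingredients above and no machine computation. It yields the following.

**Theorem.** *If $E,E'$ are elliptic curves over $\overline{\mathbb Q}$ linked by an isogeny of degree $N$, then*

$$|h(j')-h(j)|\le 8+12\log N, \tag{1}$$

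$$h(j')-h(j)\le 6\log N+6\log(6+h(j'))-2. \tag{2}$$

Clearly (1) implies (P1). Also (2) implies (P2), since $6+h\le 6(1+h)$ and $6\log 6-2<9$. In fact (2) implies (P2) with $10.68$ replaced by $0$ (Remark 1).

The idea is that $h(j)$ is the height of the projective point $(1728g_2^3:g_2^3-27g_3^2)$. Under a normalized isogeny, the size of this pair cannot increase at any finite place. At an infinite place, its size is determined up to a bounded factor by the shortest period.

Lemma 1 below is a homogeneous version of the classical integrality argument for the modular equation and for quotients of $\Delta$ [L, Chapters 5 and 12]. The function $M$ of Lemma 2 also occurs in [GR, Lemme 7.9] and [P, Lemma 3.2]. Both lemmas are proved here in full.

## 2. Two lemmas

We first recall the textbook facts that we use [L, Chapters 1–4], [S, Chapter VII]. A complex elliptic curve $y^2=4x^3-g_2x-g_3$ is isomorphic to $\mathbb C/\Lambda$, where $\Lambda$ is the period lattice of $dx/y$. Under this isomorphism $dx/y=dz$, and $g_i=g_i(\Lambda)$. Put

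$$A=1728g_2^3,\qquad D=g_2^3-27g_3^2,\qquad\text{so that } j=A/D .$$

For $\operatorname{Im}\tau>0$, put $q=e^{2\pi i\tau}$ and $\Lambda_\tau=2\pi(\mathbb Z+\mathbb Z\tau)$. Then for $\omega\in\mathbb C^\times$,

$$A(\omega\Lambda_\tau)=\omega^{-12}E_4(\tau)^3,\qquad D(\omega\Lambda_\tau)=\omega^{-12}\Delta(\tau), \tag{3}$$

where

$$E_4=1+240\sum_{n\ge1}\sigma_3(n)q^n,\qquad \Delta=q\prod_{n\ge1}(1-q^n)^{24}.$$

Every lattice has a *reduced form* $\omega\Lambda_\tau$, in which $2\pi\omega$ is a shortest nonzero vector and $\operatorname{Im}\tau\ge\sqrt3/2$.

**Lemma 1.** *Let $\Lambda\subset\Lambda'$ be lattices with index $N$. Let $R=\mathbb Z[e^{2\pi i/N}]$ and $f\in\{A,D\}$. Then $f(\Lambda')$ is a root of a polynomial*

$$T^m+\sum_{k=1}^m P_k\big(A(\Lambda),D(\Lambda)\big)\,T^{m-k},$$

*where $P_k\in R[X,Y]$ is homogeneous of degree $k$.*

*Proof.* For a variable lattice $\Lambda$, write

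$$\prod_L\big(T-f(L)\big)=T^m+\sum_{k=1}^m s_k(\Lambda)\,T^{m-k},$$

where $L$ runs over the lattices containing $\Lambda$ with index $N$. Then $s_k(\omega\Lambda)=\omega^{-12k}s_k(\Lambda)$.

For $\Lambda=\Lambda_\tau$, Hermite normal form lists these lattices as

$$L=a^{-1}\Lambda_{(a\tau+b)/d},\qquad ad=N,\quad 0\le b<d.$$

By (3), each $f(L)=a^{12}f(\Lambda_{(a\tau+b)/d})$ is holomorphic in $\tau$ and is a power series in $q^{1/N}$ with coefficients in $R$. Since $\Lambda_{\tau+1}=\Lambda_\tau$, only integer powers of $q$ occur in $s_k(\Lambda_\tau)$. Thus $s_k(\Lambda_\tau)$ is a modular form of weight $12k$ for $\mathrm{SL}_2(\mathbb Z)$, with expansion in $R[[q]]$.

For $0\le i\le k$, the form $E_4^{3(k-i)}\Delta^i=q^i+\cdots$ has integer coefficients. Subtracting $R$-multiples of these forms in turn, we find a homogeneous $P_k\in R[X,Y]$ of degree $k$ with

$$s_k(\Lambda_\tau)-P_k(E_4^3,\Delta)=O(q^{k+1}).$$

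This difference divided by $\Delta^k$ is a modular form of weight $0$ that vanishes at the cusp, so it is zero. By (3) and homogeneity, $s_k(\Lambda)=P_k(A(\Lambda),D(\Lambda))$ for every $\Lambda$. ∎

**Lemma 2.** *Let $\operatorname{Im}\tau\ge\sqrt3/2$ and $M(\tau)=\max(|E_4(\tau)|^3,|\Delta(\tau)|)$. Then*

$$0.00306\le M(\tau)\le 9.1\qquad\text{and}\qquad 2\pi\operatorname{Im}\tau\le 6+\log^+|j(\tau)|,$$

*where $\log^+x=\log\max(1,x)$.*

*Proof.* Put $r=|q|\le e^{-\pi\sqrt3}<1/230$. We have $\sigma_3(n)\le 9^{n-1}$: this is an equality for $n\le2$, and $\sigma_3(n)\le n^4\le 9^{n-1}$ for $n\ge3$. Hence

$$|E_4-1|\le \frac{240r}{1-9r}\le 250r.$$

Next, $1-r^n\le|1-q^n|\le(1-r^n)^{-1}$, and $\prod(1-r^n)\ge1-\sum r^n\ge 228/229$. Since $(228/229)^{24}>0.9$, we get

$$0.9\,r\le|\Delta|\le r/0.9 .$$

It follows that $M\le(1+250/230)^3<9.1$. If $r\le0.0034$, then $M\ge|E_4|^3\ge0.15^3>0.00306$. Otherwise $M\ge|\Delta|\ge0.9\cdot0.0034=0.00306$. Finally,

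$$\max(1,|j(\tau)|)=\frac{M}{|\Delta|}\ge\frac{0.9\cdot 0.00306}{r}>\frac{e^{-6}}{r},$$

and $\log(1/r)=2\pi\operatorname{Im}\tau$. ∎

## 3. Proof of the theorem

**Normalization.** Let $\varphi:E\to E'$ have degree $N$. Choose equations of the form $y^2=4x^3-g_2x-g_3$ for both curves. Then $\varphi^*(dx'/y')=c\,dx/y$ for some $c\in\overline{\mathbb Q}^\times$. Replacing $(x',y')$ by $(c^2x',c^3y')$, we may assume $c=1$. Let $A,D$ and $A',D'$ be the invariants of the two equations.

Choose a number field $K\subset\mathbb C$ that contains $e^{2\pi i/N}$ and over which the equations and $\varphi$ are defined. For each place $v$ of $K$, let $n_v$ be the local degree, and let $|\cdot|_v$ extend the usual real or $p$-adic absolute value. Put

$$\|E\|_v=\max(|A|_v,|D|_v),\qquad \|E'\|_v=\max(|A'|_v,|D'|_v).$$

Since $j=A/D$ and $j'=A'/D'$, the product formula gives

$$h(j')-h(j)=\frac1{[K:\mathbb Q]}\sum_v n_v\log\frac{\|E'\|_v}{\|E\|_v}. \tag{4}$$

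For every embedding $\iota:K\to\mathbb C$, the conjugate isogeny $\varphi^\iota$ pulls $dz$ back to $dz$, so it is induced by $z\mapsto z$. The period lattices of $E^\iota$ and $E'^\iota$ therefore satisfy $\Lambda\subset\Lambda'$, with index $N$.

**Finite places.** Apply Lemma 1 to the lattices given by the inclusion $K\subset\mathbb C$. Each of $A'$ and $D'$ satisfies an equation

$$T^m+\sum_{k=1}^m P_k(A,D)\,T^{m-k}=0$$

in $K$. At a finite place $v$, we have $|P_k(A,D)|_v\le\|E\|_v^k$. A root cannot have $|T|_v>\|E\|_v$, because $T^m$ would then strictly dominate every other term. Hence

$$\|E'\|_v\le\|E\|_v ,$$

and the finite places contribute at most $0$ to (4).

**Infinite places.** Let $v$ be given by an embedding $\iota$. Write the corresponding lattices in reduced form, $\Lambda=\omega\Lambda_\tau$ and $\Lambda'=\omega'\Lambda_{\tau'}$, and put $t_\iota=|\omega/\omega'|$. Since $9.1/0.00306<2980<e^8$, formula (3) and Lemma 2 give

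$$\frac{\|E'\|_v}{\|E\|_v}=t_\iota^{12}\,\frac{M(\tau')}{M(\tau)}\le e^8\,t_\iota^{12}.$$

Thus (4) yields

$$h(j')-h(j)\le 8+\frac{12}{[K:\mathbb Q]}\sum_{\iota:K\to\mathbb C}\log t_\iota. \tag{5}$$

The two inequalities of the theorem come from two bounds on $t_\iota$.

**Proof of (1).** Since $N\Lambda'\subset\Lambda$, the vector $2\pi N\omega'$ lies in $\Lambda$. As $2\pi\omega$ is a shortest nonzero vector of $\Lambda$, we get $t_\iota\le N$. So (5) gives $h(j')-h(j)\le8+12\log N$. The dual isogeny gives the same bound for $h(j)-h(j')$.

**Proof of (2).** Comparing the covolumes of $\Lambda$ and $\Lambda'$ gives $|\omega|^2\operatorname{Im}\tau=N|\omega'|^2\operatorname{Im}\tau'$. By Lemma 2 and $\operatorname{Im}\tau\ge\sqrt3/2$,

$$t_\iota^2=N\,\frac{\operatorname{Im}\tau'}{\operatorname{Im}\tau}\le N\,\frac{6+\log^+|\iota(j')|}{\pi\sqrt3}.$$

The average of $\log^+|\iota(j')|$ over all $\iota$ is at most $h(j')$. So (5) and the concavity of the logarithm give

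$$h(j')-h(j)\le 8+6\log N+6\log(6+h(j'))-6\log(\pi\sqrt3).$$

Since $6\log(\pi\sqrt3)>10$, this proves (2). ∎

## 4. Remarks on the constants

**Remark 1.** The additive constant in (P2) can be removed:

$$h(j')-h(j)\le6\log N+6\log(1+h(j')).$$

Put $u=h(j')$. If $u\ge14$, this follows from (2), because

$$6\log\frac{6+u}{1+u}\le\frac{30}{1+u}\le2.$$

If $0\le u\le14$, then $h(j')-h(j)\le u\le6\log(1+u)$. The last inequality holds at $u=0$ and $u=14$, and hence between them by concavity.

**Remark 2.** The number $8$ in (1) enters only as an upper bound for $\log(\sup M/\inf M)$ on the standard fundamental domain. The computer-assisted estimate [BGP, Lemma 2.3] states that $-5.5335<\log M<1.1266$ there. With this optional input, our proof also gives the constant $6.67$ in (1).
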